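\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Polyhedral Banach spaces need not admit a smooth norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Banach space is \emph{polyhedral} if the unit ball of each of its finite-dimensional subspaces is a polytope. We construct a polyhedral space which has no equivalent G\^ateaux smooth norm and no equivalent norm depending locally on finitely many coordinates. Thus the theorems of Fonf and H\'ajek on separable polyhedral spaces fail without separability.
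\end{abstract}

\section{Introduction}

Following Klee \cite{Klee}, a norm on a real Banach space is called \emph{polyhedral} if the unit ball of every finite-dimensional subspace is a polytope. The basic example is the usual norm of $c_0$. This norm also \emph{depends locally on finitely many coordinates}, or is \emph{LFC}: near each non-zero point it is a function of finitely many continuous linear functionals \cite{PWZ}. Both conditions are local, but they restrict the whole space severely. For instance, an infinite-dimensional polyhedral space is an Asplund space and contains $c_0$ \cite{Fonf81}.

For separable spaces the two conditions agree up to isomorphism, and they imply smoothness of every order. By theorems of Fonf \cite{Fonf90} and H\'ajek \cite{Hajek}, the following are equivalent for a separable Banach space $X$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $X$ has an equivalent polyhedral norm;
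\item $X$ has an equivalent LFC norm;
\item $X$ has an equivalent LFC norm which is $C^\infty$ away from the origin;
\item $X$ has a locally finite tiling by bounded convex bodies.
\end{enumerate}
Deville, Fonf and H\'ajek \cite{DFH} proved that such a space even has an equivalent analytic norm. These arguments start from a countable set of norming functionals, enumerate it, and perturb the $n$-th functional by an amount which tends to zero with $n$.

Much work has gone into replacing this enumeration in non-separable spaces, and polyhedral and smooth norms have repeatedly been obtained under the same hypotheses. If $K$ is a $\sigma$-discrete compact space, then $C(K)$ has both an equivalent $C^\infty$ norm \cite{HH} and an equivalent polyhedral norm \cite{FPST08}. The same holds for spaces whose norm has a suitably small boundary \cite{Bible,FPST14}. For a tree $\Upsilon$ with its interval topology, Haydon \cite{Haydon99} determined when $C_0(\Upsilon)$ has an equivalent $C^\infty$ norm, and Fonf, Pallares, Smith and Troyanski \cite{FPST08} proved that the same condition characterizes the existence of an equivalent polyhedral norm.

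A similar situation arises for \emph{strongly subdifferentiable} norms, whose one-sided derivatives at each point exist uniformly in the direction \cite{FP,GodMZ}. A space with such a norm is an Asplund space, so if it is separable it has an equivalent Fr\'echet smooth norm.

Smooth renormability cannot in general be read off from separable subspaces. Haydon \cite{Haydon90} found a tree $\Upsilon$ for which the Asplund space $C_0(\Upsilon)$ has no equivalent G\^ateaux smooth norm and no equivalent strictly convex norm. By the characterization just quoted, however, no tree space with this behaviour has an equivalent polyhedral norm.

This leaves three problems for spaces of arbitrary density. Does every polyhedral space have an equivalent smooth norm? Does it have an equivalent LFC norm? Does every space with a strongly subdifferentiable norm have an equivalent Fr\'echet smooth norm? We refer to \cite{GMZ} and \cite[Chapter~5]{HJ} for this circle of questions; to our knowledge, none of the three has been answered before. One example, constructed in ZFC, settles them all in the negative.

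\begin{maintheorem}
There is a scattered locally compact space $L$ of cardinality $2^{\aleph_0}$ such that $X=C_0(L)$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $X$ has an equivalent norm which is polyhedral and strongly subdifferentiable.
\item No equivalent norm on $X$ is G\^ateaux smooth, and none is LFC.
\item No equivalent norm on $X$ is strictly convex, and none has the Kadec--Klee property.
\item $X$ has no locally finite tiling by bounded convex bodies.
\end{enumerate}
\end{maintheorem}

In particular, (a) implies none of (b), (c) and (d), although every closed separable subspace of $X$ satisfies all four conditions.

The proof has a parallel in group theory. Brescia, Di Siena, Ingrosso and Trombetti \cite{BDIT} recently built a group which has no abelian series with subnormal terms, while each of its countable subgroups has one. Such a series would attach a number, a subnormal defect, to each generator. A pigeonhole argument on $\omega_1$ makes this number constant on a large set of generators, and the group contains a factor, glued in advance to members of that set, which is incompatible with the constant value. The gluing is free enough to leave the small subgroups unharmed. Our argument has a similar shape, with indicator functions as generators, their norms in place of defects, and copies of the space $c$ of convergent sequences as factors. Our factors must be attached to infinite sequences of generators, so the colouring of pairs used in \cite{BDIT} is replaced by a system of transfinite words.

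Here is an outline. Each point $w\in L$ has a compact open neighbourhood $U(w)$. It is either $\{w\}$, or the one-point compactification of a disjoint union of sets $U(v_0),U(v_1),\ldots$ constructed earlier. The generators are the indicator functions $x_w$ of these sets. The polyhedral norm is modelled on the norm
\[
 |\lim x|+\sup_n|x_n-\lim x|
\]
on $c$. This norm is polyhedral, and it treats all coordinates alike. It therefore requires no enumeration, and it can be used at all points of $L$ simultaneously. In return, the constant sequence has infinitely many independent supporting functionals.

The second half of the proof shows that every equivalent norm $|\cdot|$ has a point of this kind. Far enough out in $L$, the supremum of the numbers $|x_v|$ takes a constant value $a$. Gluing a sequence of generators whose norms tend to $a$, we obtain a generator of norm exactly $a$. Gluing a sequence of these, we obtain a generator $x_w$, again of norm $a$, which inherits a supporting functional from each of them. The stabilization of the supremum follows the method of Day \cite{Day} and Haydon \cite{Haydon90}. As a set, $L$ is a full uncountably branching tree of height $\omega_1$, as in \cite{Haydon90}, but it carries a different topology.

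\section{Preliminaries}

This section fixes the terminology and collects three elementary facts about norms. They are essentially known, and the proofs are included for completeness. All Banach spaces are real.

\begin{definition}
A norm $|\cdot|$ on a Banach space $X$ is
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item \emph{LFC} if for every $x\neq0$ there are a neighbourhood $W$ of $x$ and $g_1,\ldots,g_k\in X^*$ such that $|y|=|z|$ whenever $y,z\in W$ and $g_i(y)=g_i(z)$ for all $i$;
\item \emph{strongly subdifferentiable} if for every $x\neq0$ the limit of $(|x+th|-|x|)/t$, as $t\to0^+$, is uniform for $|h|\leq1$;
\item \emph{strictly convex} if its unit sphere contains no non-trivial segment.
\end{enumerate}
It has the \emph{Kadec--Klee property} if every sequence of unit vectors which converges weakly to a unit vector converges in norm.
\end{definition}

We write $|\cdot|^*$ for the dual norm and, for $x\neq0$,
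\[
 J(x)=\{f\in X^*:|f|^*=1,\ f(x)=|x|\}.
\]
The norm is G\^ateaux smooth precisely when each $J(x)$ is a singleton.

\begin{lemma}\label{lem:lfc}
If the norm is LFC, then $J(x)$ spans a finite-dimensional space for every $x\neq0$.
\end{lemma}

\begin{proof}
Take $g_1,\ldots,g_k$ as in the definition, and let $f\in J(x)$. If $h\in\bigcap_i\ker g_i$, then $f(x\pm th)\leq|x\pm th|=|x|=f(x)$ for small $t>0$, so $f(h)=0$. Hence $f$ is a linear combination of $g_1,\ldots,g_k$.
\end{proof}

A \emph{tiling by bounded convex bodies} is a covering by closed bounded convex sets whose interiors are non-empty and pairwise disjoint. It is \emph{locally finite} if every point has a neighbourhood meeting only finitely many tiles.

\begin{lemma}\label{lem:tiling}
A Banach space with a locally finite tiling by bounded convex bodies has an equivalent LFC norm.
\end{lemma}

\begin{proof}
After a translation, some tile $D$ has $0$ in its interior. Let $p$ be its Minkowski functional, and let $p(x)=1$. Choose an open neighbourhood $W$ of $x$ which meets only the distinct tiles $D,D_1,\ldots,D_k$. By the separation theorem there are functionals $g_i$ with $g_i\leq1$ on $D$ and $g_i\geq1$ on $D_i$. In particular $g_i\leq p$.

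The open set $\{z\in W:g_i(z)<1\text{ for all }i\}$ meets no tile other than $D$, so $p<1$ on it. If $y$ is close to $x$, then $z=y/p(y)$ lies in $W$ and $p(z)=1$. Hence $g_i(z)\geq1$ for some $i$, and $p(y)=\max_ig_i(y)$. By homogeneity, $p$ is a maximum of finitely many functionals near every non-zero point. Thus $p(x)+p(-x)$ is an equivalent LFC norm.
\end{proof}

The next condition is a form of the quasi-polyhedrality of Amir and Deutsch \cite{AD}. Its place among the notions of polyhedrality is discussed in \cite{DP,FV}.

\begin{lemma}\label{lem:gap}
Let $(X,\|\cdot\|)$ be a Banach space, and let $B\subseteq X^*$ satisfy $\|x\|=\sup_{f\in B}f(x)$ for all $x$. Suppose that for every $x\neq0$ there is $\gamma>0$ such that each $f\in B$ satisfies
\[
 f(x)=\|x\|\qquad\text{or}\qquad f(x)\leq\|x\|-\gamma .
\]
Then $\|\cdot\|$ is polyhedral and strongly subdifferentiable.
\end{lemma}

\begin{proof}
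Fix $x\neq0$ and the corresponding $\gamma$. The set $B_x=\{f\in B:f(x)=\|x\|\}$ is non-empty. Put $d(h)=\sup_{f\in B_x}f(h)$. Then $d$ is positively homogeneous and $|d(h)|\leq\|h\|$. If $\|h\|\leq\gamma/2$ and $f\in B\setminus B_x$, then $f(x+h)\leq\|x\|-\gamma/2\leq\|x\|+d(h)$. Therefore
\begin{equation}\label{eq:conical}
 \|x+h\|=\|x\|+d(h)\qquad\text{whenever }\|h\|\leq\gamma/2 .
\end{equation}
In particular $(\|x+th\|-\|x\|)/t=d(h)$ for $\|h\|\leq1$ and $0<t\leq\gamma/2$, so the norm is strongly subdifferentiable.

Suppose that the unit ball of a finite-dimensional subspace $E$ has infinitely many extreme points. Then there are a unit vector $x\in E$ and non-zero vectors $h_n\in E$ such that $h_n\to0$ and every $x+h_n$ is an extreme point. For large $n$, \eqref{eq:conical} gives first $d(h_n)=0$ and then $\|x+2h_n\|=1$. So $x+h_n$ is the midpoint of two distinct unit vectors of $E$, which is impossible.
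\end{proof}

\section{The pieces of the construction}

We now describe how the pieces of our space fit together, and we prove that every space assembled in this way has an equivalent polyhedral norm. The choice of the sequences to be glued plays no part here, and is postponed to the next section.

\begin{definition}
A \emph{cone system} is a set $L$ together with, for every $w\in L$, an ordinal $\ell(w)$, an empty or countably infinite set $P(w)\subseteq L$, and a set $U(w)\subseteq L$, subject to two conditions.
\begin{enumerate}[label=(C\arabic*)]
\item We have $\ell(v)<\ell(w)$ for all $v\in P(w)$, and $U(w)$ is the disjoint union of $\{w\}$ and the sets $U(v)$, $v\in P(w)$.
\item If $w\notin U(u)$, then $U(u)\cap U(v)=\varnothing$ for all but finitely many $v\in P(w)$.
\end{enumerate}
We call $U(w)$ the \emph{cone} of $w$.
\end{definition}

Induction on $\ell(w)$, using only (C1), shows that $U(w)$ is countable and that
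\begin{equation}\label{eq:path}
 z\in U(w)\iff\text{there are }z=z_0,\ldots,z_k=w\ (k\geq0)\text{ with }z_i\in P(z_{i+1})\text{ for }i<k.
\end{equation}
Hence $z\in U(w)$ implies $U(z)\subseteq U(w)$, and also $\ell(z)<\ell(w)$ unless $z=w$.

Declare a set $O\subseteq L$ to be open if, for every $w\in O$, we have $U(v)\subseteq O$ for all but finitely many $v\in P(w)$. This defines a topology on $L$.

\begin{lemma}\label{lem:topology}
Let $L$ be a cone system. Then every cone is compact and open, $L$ is a scattered locally compact Hausdorff space, and every compact subset of $L$ is countable. Moreover $C_0(L)^*=\ell_1(L)$.
\end{lemma}

\begin{proof}
A cone contains the cones of all its points, so it is open. It is closed by (C2). If $u\neq w$ and $\ell(u)\leq\ell(w)$, then $w\notin U(u)$. Thus $L$ is Hausdorff, and in any non-empty subset a point with least value of $\ell$ is isolated.

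Compactness of $U(w)$ follows by induction on $\ell(w)$, because an open set containing $w$ contains all but finitely many of the cones $U(v)$, $v\in P(w)$. A compact set is covered by finitely many cones, and so is countable. Every finite Radon measure on $L$ is therefore carried by a countable set, which gives the last assertion.
\end{proof}

We write $x_w\in C_0(L)$ for the indicator function of $U(w)$, and $\delta_w$ for evaluation at $w$. The formula below resembles the norms built from Talagrand operators in \cite{FPST08}. Here, however, the differences $x(w)-x(v)$ need not form a $c_0$-family, and they may all vanish at the points $w$ where $|x|$ is largest.

\begin{theorem}\label{thm:polyhedral}
Let $L$ be a cone system, and let $0<\eps<1/2$. Then
\[
 \|x\|=\sup\bigl\{|x(w)|+\eps|x(w)-x(v)|:w\in L,\ v\in P(w)\cup\{w\}\bigr\}
\]
is a polyhedral and strongly subdifferentiable norm on $C_0(L)$, and
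\[
 \|x\|_\infty\leq\|x\|\leq(1+2\eps)\|x\|_\infty .
\]
\end{theorem}

\begin{proof}
The inequalities are clear. We apply Lemma~\ref{lem:gap} to the set $B$ of all functionals
\[
 \sigma\delta_w+\tau\eps(\delta_w-\delta_v),
 \qquad \sigma,\tau\in\{-1,1\},\quad w\in L,\quad v\in P(w)\cup\{w\}.\]
Suppose that its hypothesis fails at some $x\neq0$. Then there are $f_n\in B$ such that the numbers $f_n(x)$ increase strictly to $\|x\|$. Passing to a subsequence, we may write
\[
 f_n=\sigma\delta_{w_n}+\tau\eps(\delta_{w_n}-\delta_{v_n})
\]
with fixed signs. The pairs $(w_n,v_n)$ are then distinct. Since
\[
 |x(w_n)|\geq f_n(x)-2\eps\|x\|\longrightarrow(1-2\eps)\|x\|>0,
\]
the points $w_n$ eventually lie in one compact set. This set is countable, hence metrizable, so we may assume that $w_n$ converges to a point $w$.

We claim that, along a subsequence, $w_n,v_n\in U(w)$ and $v_n\to w$. If $w_n=w$ for infinitely many $n$, then the corresponding points $v_n$ are, with at most one exception, distinct members of $P(w)$. They converge to $w$ by the definition of the topology. Otherwise, for large $n$ we have $w_n\in U(p_n)$ for some $p_n\in P(w)$, and then also $v_n\in U(p_n)$. For $p\in P(w)$ the set $U(p)$ is closed and omits $w$, so $p_n=p$ for only finitely many $n$. Again $v_n\to w$, and the claim is proved.

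By continuity, $\|x\|=\lim f_n(x)=\sigma x(w)$. Now suppose that $x(u)=x(w)$ and $v\in P(u)$. Then
\[
 \|x\|\geq|x(u)|+\eps|x(u)-x(v)|=\|x\|+\eps|x(u)-x(v)|,
\]
so $x(v)=x(w)$. By \eqref{eq:path}, $x$ is constant on $U(w)$. Hence $f_n(x)=\sigma x(w)=\|x\|$ along our subsequence, a contradiction.
\end{proof}

\section{Iterated gluings}

In this section we construct a particular cone system. We need to glue a very large supply of sequences of cones, but condition (C2) forbids gluing all of them. The two requirements are reconciled by letting each point record the history of its own construction.

A \emph{word} is a function $s$ from a countable ordinal into $\omega_1$. Its domain is its \emph{length} $\ell(s)$, and its values are its \emph{letters}. From now on, $L$ is the set of all words. It has cardinality $\aleph_1^{\aleph_0}=2^{\aleph_0}$. We write $s\subseteq t$ if $s$ is an initial segment of $t$, and $s\res\xi$ for the initial segment of $s$ of length $\xi$. The word obtained by appending a letter $m$ to $s$ is $s\cat m$.

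We define $P(w)$ and $U(w)$ by recursion on $\ell(w)$. A word $w$ of non-zero limit length is \emph{compound} if the following conditions hold.
\begin{enumerate}[label=(W\arabic*)]
\item Exactly one letter, the \emph{marker} of $w$, occurs cofinally in $w$, and its positions form a sequence $\xi_0<\xi_1<\cdots$ of order type $\omega$.
\item For every $n\geq0$, all words in $U(w\res\xi_{n+1})$ have length greater than $\xi_n$.
\end{enumerate}
If $w$ is compound, put $P(w)=\{w\res\xi_n:n\geq0\}$. For every other word put $P(w)=\varnothing$. In both cases let
\[
 U(w)=\{w\}\cup\bigcup_{v\in P(w)}U(v).
\]
Every member of $U(w)$ is an initial segment of $w$.

\begin{proposition}\label{prop:system}
With these definitions, $L$ is a cone system.
\end{proposition}

\begin{proof}
Let $w$ be compound. The words in $U(w\res\xi_0)$ have length at most $\xi_0$, and those in $U(w\res\xi_{n+1})$ have length in $(\xi_n,\xi_{n+1}]$. This proves (C1), and so \eqref{eq:path} is available.

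To prove (C2), let $w$ be compound and let $w\notin U(u)$. Assume first that $w\not\subseteq u$. Since $\ell(w)$ is a limit ordinal, there is $n$ such that $w\res\xi_n\not\subseteq u$. For $k>n$, every word in $U(w\res\xi_k)$ extends $w\res\xi_n$, and so does not belong to $U(u)$. Thus (C2) holds in this case.

Assume now that $w\subseteq u$. We show that $U(u)\cap U(w)=\varnothing$. For each word $z$ there is at most one $y\subseteq u$ with $z\in P(y)$. Indeed, the marker of such a word $y$ must be the letter $u(\ell(z))$, and $\ell(y)$ must be the supremum of the first $\omega$ positions of this letter in $u$. Denote $y$ by $z^+$ when it exists. If $z\in U(u)\cap U(w)$, then by \eqref{eq:path} both $w$ and $u$ occur in the sequence $z,z^+,z^{++},\ldots$\,. Lengths increase strictly along this sequence, and $\ell(w)\leq\ell(u)$. Hence \eqref{eq:path} gives $w\in U(u)$, a contradiction.
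\end{proof}

Write $s\preceq t$ if $s\subseteq t$ and no letter of $s$ occurs in $t$ at a position $\geq\ell(s)$. This is a partial order on $L$. Every countable $\preceq$-chain has an upper bound, namely its union. For $t\in L$ put
\[
 L_t=\{v\in L:t\preceq v,\text{ and }\ell(u)>\ell(t)\text{ for all }u\in U(v)\}.
\]
This set is non-empty, since it contains $t\cat m$ for every letter $m$ not occurring in $t$. Clearly $s\preceq t$ implies $L_t\subseteq L_s$.

The next lemma says that cones can be glued even when they are chosen one at a time, each with knowledge of the preceding ones.

\begin{lemma}\label{lem:gluing}
Let $t\in L$ and $v_0\in L_t$, and let $m$ be a letter not occurring in $v_0$. For $n=1,2,\ldots$ choose successively a letter $c_n\neq m$ not occurring in $v_{n-1}$ and a word
\[
 v_n\in L_{t_n},\qquad\text{where}\quad t_n=v_{n-1}\cat m\cat c_n .
\]
Then at each stage $t\preceq t_n$. Moreover, $w=\bigcup_nv_n$ is a compound word in $L_t$, its marker is $m$, and $P(w)=\{v_n:n\geq0\}$.
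\end{lemma}

\begin{proof}
Suppose that $t\preceq v_{n-1}$. Neither $m$ nor $c_n$ occurs in $t$, so $t\preceq t_n$, and hence $t\preceq v_n$. This proves the first assertion by induction, and shows that $t\preceq w$.

The letter $m$ does not occur in $v_0$. For $n\geq1$ it occurs in $t_n$, and so it does not occur in the part of $v_n$ beyond $t_n$. Hence its positions in $w$ are exactly the ordinals $\xi_n=\ell(v_n)$, $n\geq0$. A letter other than $m$ which occurs in $v_k$ does not occur in $w$ beyond $v_k$, by the choice of the letters $c_n$ and because $t_n\preceq v_n$. This proves (W1).

For $n\geq1$, the words in $U(v_n)$ are longer than $t_n$, which gives (W2). Finally, every $v_n$ belongs to $L_t$, so all words in $U(w)$ are longer than $t$.
\end{proof}

\section{The counterexample}

Let $X=C_0(L)$, where $L$ is the cone system of words. Throughout this section, $|\cdot|$ is an arbitrary equivalent norm on $X$. By Lemma~\ref{lem:topology}, we regard each $f\in X^*$ as a summable function on $L$; in particular, $f$ has countable support. For words $r\subseteq t$ put
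\[
 I(r,t)=\{u\in L:r\subsetneq u\subseteq t\}.
\]
We first pass to a part of $L$ on which the numbers attached to the generators by the norm have stabilized.

\begin{lemma}\label{lem:stable}
There are a word $r$ and a number $a>0$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $v\in L_r$ we have $|x_v|\leq a$.
\item For all $t\succeq r$ and $\eta>0$ there are $v\in L_t$ and $f\in J(x_v)$ such that
\[
 |x_v|>a-\eta\qquad\text{and}\qquad\sum_{u\in I(r,t)}|f(u)|\leq\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a(t)=\sup\{|x_v|:v\in L_t\}$. This is a positive real number, and $s\preceq t$ implies $a(t)\leq a(s)$. Suppose that every word $s$ had an extension $t\succeq s$ with $a(t)<a(s)$. Taking unions at limit stages, we would obtain a $\preceq$-increasing sequence $(s_\alpha)_{\alpha<\omega_1}$ with $a(s_{\alpha+1})<a(s_\alpha)$ for all $\alpha$. For some positive integer $k$, uncountably many of these drops would exceed $1/k$, which is impossible. Hence there are $s\in L$ and $a>0$ such that $a(t)=a$ for all $t\succeq s$.

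Choose $f_v\in J(x_v)$ for every $v\in L$, and let $M$ be a common bound for the $\ell_1$-norms of these functionals. For $\eta>0$, call a word $q\succeq s$ \emph{$\eta$-stable} if for every $t\succeq q$ there is $v\in L_t$ such that
\[
 |x_v|>a-\eta\qquad\text{and}\qquad\sum_{u\in I(q,t)}|f_v(u)|\leq\eta .
\]
If $q$ is $\eta$-stable, then so is every $q'\succeq q$.

We claim that above each $q_0\succeq s$ there is an $\eta$-stable word. If not, there are $q_0\preceq q_1\preceq\cdots$ such that, for every $j\geq0$,
\[
 \sum_{u\in I(q_j,q_{j+1})}|f_v(u)|>\eta
 \qquad\text{whenever }v\in L_{q_{j+1}}\text{ and }|x_v|>a-\eta .
\]
Take an integer $k>M/\eta$. Since $a(q_k)=a$, there is $v\in L_{q_k}$ with $|x_v|>a-\eta$. The last inequality applies to this $v$ for all $j<k$, and the sets $I(q_j,q_{j+1})$ are pairwise disjoint. So the $\ell_1$-norm of $f_v$ exceeds $M$. This contradiction proves the claim.

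Now choose a $\preceq$-increasing sequence of words above $s$ whose $k$-th term is $1/k$-stable, and let $r$ be its union. Then $a(r)=a$, and $r$ is $\eta$-stable for every $\eta>0$.
\end{proof}

We fix $r$ and $a$ as in Lemma~\ref{lem:stable}.

\begin{definition}
Let $t\succeq r$ and $\eta\geq0$. A pair $(v,f)\in L_t\times X^*$ is \emph{$\eta$-extremal over $t$} if $|f|^*\leq1$, $f(x_v)\geq a-\eta$, and
\[
 |f(y)|\leq\eta\|y\|_\infty\qquad\text{for every }y\in X\text{ vanishing outside }I(r,t).
\]
The number $\eta$ is \emph{attainable} if there is an $\eta$-extremal pair over every word $t\succeq r$.
\end{definition}

Every $\eta>0$ is attainable, by Lemma~\ref{lem:stable}(ii). If $r\preceq t\preceq t'$, then a pair which is $\eta$-extremal over $t'$ is also $\eta$-extremal over $t$.

\begin{lemma}\label{lem:inherit}
Let $(\eta_n)_{n\geq0}$ be a sequence of attainable numbers, and let $t\succeq r$. Let $(v_0,f_0)$ be $\eta_0$-extremal over $t$, and let $m$ be a letter not occurring in $v_0$. Then there are pairs $(v_n,f_n)$, $n\geq1$, and a word $w\in L_t$ with $P(w)=\{v_n:n\geq0\}$ such that, for every $n\geq0$,
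\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $(v_n,f_n)$ is $\eta_n$-extremal over $t$;
\item $|f_n(x_{v_k})|\leq\eta_n$ for all $k\neq n$;
\item $f_n(x_w)\geq a-2\eta_n$.
\end{enumerate}
Moreover, every word in $U(w)\setminus U(v_0)$ extends $v_0\cat m$.
\end{lemma}

\begin{proof}
We carry out the procedure of Lemma~\ref{lem:gluing}. Put $t_0=t$, and suppose that $(v_{n-1},f_{n-1})$ has been chosen. Only countably many letters occur in $v_{n-1}$ or in a word belonging to the support of $f_{n-1}$. Let $c_n\neq m$ be none of these letters, and put $t_n=v_{n-1}\cat m\cat c_n$. Then
\begin{equation}\label{eq:vanish}
 f_{n-1}(u)=0\qquad\text{for every word }u\supseteq t_n .
\end{equation}
Since $r\preceq t\preceq t_n$, we can choose a pair $(v_n,f_n)$ which is $\eta_n$-extremal over $t_n$. This gives (i).

By Lemma~\ref{lem:gluing}, the word $w=\bigcup_nv_n$ belongs to $L_t$, and $P(w)=\{v_n:n\geq0\}$. Fix $n\geq0$. For $k<n$ we have $U(v_k)\subseteq I(r,t_n)$, so $|f_n(x_{v_k})|\leq\eta_n$. For $k>n$, every word in $U(v_k)$ extends $t_{n+1}$, so $f_n(x_{v_k})=0$ by \eqref{eq:vanish}. This proves (ii).

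Next write
\[
 x_w=y+x_{v_n}+z,\qquad\text{where}\quad y=\sum_{k<n}x_{v_k}.
\]
The cones $U(v_k)$ are pairwise disjoint, so $\|y\|_\infty\leq1$. Also $y$ vanishes outside $I(r,t_n)$, and therefore $|f_n(y)|\leq\eta_n$. The function $z$ is supported on words extending $t_{n+1}$, so $f_n(z)=0$. Since $f_n(x_{v_n})\geq a-\eta_n$, we obtain (iii). The last assertion follows from the description of the support of $z$ for $n=0$.
\end{proof}

\begin{corollary}\label{cor:zero}
The number $0$ is attainable.
\end{corollary}

\begin{proof}
Let $t\succeq r$. Apply Lemma~\ref{lem:inherit} with $\eta_n=1/(n+1)$, and let $g$ be a weak$^*$ cluster point of $(f_n)$. Then $|g|^*\leq1$. By (iii) we have $g(x_w)\geq a$, and by (i) we have $g(y)=0$ for every $y\in X$ vanishing outside $I(r,t)$. Hence $(w,g)$ is $0$-extremal over $t$.
\end{proof}

We can now glue a second time, with no error terms.

\begin{proposition}\label{prop:vertex}
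For every equivalent norm $|\cdot|$ on $X$, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are unit vectors $x,y_0,y_1,\ldots$ and functionals $f_0,f_1,\ldots$ of norm one such that
\[
 f_n(x)=f_n(y_n)=1\quad\text{for all }n,\qquad f_n(y_k)=0\quad\text{for }k\neq n .
\]
\item Some sequence of unit vectors converges weakly, but not in norm, to a unit vector.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:zero} there is a $0$-extremal pair $(v_0,f_0)$ over $r$, and we may apply Lemma~\ref{lem:inherit} with $t=r$ and $\eta_n=0$ for all $n$. The words $w$ and $v_n$ belong to $L_r$, so Lemma~\ref{lem:stable}(i) gives
\[
 a\leq f_n(x_w)\leq|x_w|\leq a,
 \qquad
 a\leq f_n(x_{v_n})\leq|x_{v_n}|\leq a .
\]
Moreover $f_n(x_{v_k})=0$ for $k\neq n$. Thus (i) holds with $x=x_w/a$ and $y_n=x_{v_n}/a$.

For (ii), keep $(v_0,f_0)$ fixed and repeat the construction with distinct letters $m_1,m_2,\ldots$ not occurring in $v_0$. This produces words $w_1,w_2,\ldots$ with $|x_{w_j}|=|x_{v_0}|=a$. The sets $U(w_j)\setminus U(v_0)$ are non-empty, and they are pairwise disjoint by the last assertion of Lemma~\ref{lem:inherit}. Their indicator functions $x_{w_j}-x_{v_0}$ have supremum norm one, and they tend weakly to zero because $X^*=\ell_1(L)$. Dividing by $a$ gives (ii).
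\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:system} and Lemma~\ref{lem:topology}, $L$ is a scattered locally compact space, and we have seen that its cardinality is $2^{\aleph_0}$. Part (i) is Theorem~\ref{thm:polyhedral}.

Let $|\cdot|$ be an equivalent norm on $X$, and take $x$, $y_n$ and $f_n$ from Proposition~\ref{prop:vertex}(i). The functionals $f_n$ are linearly independent, and they all belong to $J(x)$. Hence the norm is not G\^ateaux smooth, and by Lemma~\ref{lem:lfc} it is not LFC. This proves (ii), and (iv) follows from Lemma~\ref{lem:tiling}.

Since $f_1(x)=1$ and $f_1(y_0)=0$, the unit vectors $x$ and $y_0$ are distinct. The segment joining them lies in the unit sphere, because $f_0(x)=f_0(y_0)=1$. So the norm is not strictly convex. By Proposition~\ref{prop:vertex}(ii), it does not have the Kadec--Klee property. This proves (iii).
\end{proof}

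The space $X$ has density $2^{\aleph_0}$, which under the continuum hypothesis is the least possible. We do not know whether an example of density $\aleph_1$ exists in ZFC. For property (iii), this question is studied without the requirement of polyhedrality by Manev, Sobota and Zdomskyy \cite{MSZ}, who give a consistent example with $\aleph_1<2^{\aleph_0}$.

\end{document}
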